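# Recovering the Freshman's Dream: Rigidity, chirality and hidden scalar automata in three-dimensional fractal spin liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-spin Ising models on the trillium and hyperhyperkagome (HHK) lattices were proposed as a new class of classical fractal spin liquids, because their ground states are generated by matrix rather than scalar cellular automata (CA). We determine whether this distinction survives a change of variables. We first prove that every locality-preserving bijection from the ground states of such a model to those of another CA model is affine and periodic, even if it is allowed to be nonlinear, to vary from place to place, and to deform space. For trillium we then find an ideal class of infinite order that survives coarse-graining. It shows that trillium is equivalent to no stack of scalar CA. It also separates the two enantiomers of the lattice, and yields infinitely many inequivalent models with the same ground-state degeneracy on every torus. For HHK the answer is different. An explicit change of variables turns it into a scalar CA over the field of four elements, although no binary scalar description exists.

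## I. Introduction

Ordered phases are usually sorted by the symmetry they break. For fractal symmetries, which flip self-similar sets of spins, it is not obvious when two symmetries should count as the same. A local change of variables can turn a simple rule for generating a fractal into a complicated one, so the form of the rule is an unreliable guide.

The standard example is the Newman–Moore (NM) model [1], whose ground states are histories of a scalar CA [2,3]. Biswas, Kwan and Parameswaran (BKP) [4] showed that the same three-spin interaction on the trillium and HHK lattices leads to matrix CA. Their transition matrices violate the "Freshman's dream", the identity that makes scalar CA tractable, and BKP concluded that the two models form a distinct class. This argument concerns one description of each model, and leaves open whether other variables are scalar. The fracton clusters of Ref. [4] do not settle the question either. Trillium shares these clusters, and its degeneracy on every torus, with a second-order scalar CA.

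In this paper we decide the question for arbitrary local changes of variables. We prove three results.

1. **Rigidity.** For a class of models that includes NM, trillium and HHK, every equivalence is affine and periodic. Any deformation of space that it involves is a rational linear map, up to bounded error.
2. **Trillium is not scalar.** It is equivalent to no stack of scalar CA, of any range or order, over any field $\mathbb F_{2^s}$. The obstruction is a chirality, and it takes infinitely many values.
3. **HHK is scalar over $\mathbb F_4$, but not over $\mathbb F_2$.**

Thus the conclusion of BKP holds in a much stronger form for trillium. For HHK it holds only if scalars are required to be single bits.

Our work draws on several earlier ideas. Haah [5] described translation-invariant Hamiltonians by modules and studied their equivalence under periodic Clifford circuits. Perković and Placke [6] recently sorted two-dimensional linear constraint models into four broad classes, one of which contains the fractal models. In ergodic theory, Kitchens and Schmidt [7], Bhattacharya and Schmidt [8], and Fokkink and Yassawi [9] proved that isomorphisms between various linear subshifts are algebraic. These rigidity theorems assume that the map commutes with translations, whereas we derive periodicity. The correspondence between matrices and ideal classes goes back to Latimer and MacDuffee [10], and Katok, Katok and Schmidt [11] used it to distinguish rigid actions on tori. The link between transposition and duality is standard for determinantal hypersurfaces [12].

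The paper is organized as follows. Section II sets up the algebra and defines equivalence, and Sec. III computes the modules of the two models. Section IV proves rigidity. Section V applies it to trillium and HHK, and Sec. VI extends the conclusions to quantum circuits. Two longer arguments are given in the appendices.

## II. Cellular automata, modules, and local equivalence

Let $R=\mathbb F_2[x_1^{\pm1},\dots,x_d^{\pm1}]$ with $d\ge2$. The monomial $x^v$ translates by $v$, and $\bar x=x^{-1}$. With $n$ binary spins per cell, a product of Ising spins is a row vector in $R^n$.

A *model* is an $n\times n$ matrix $H$ over $R$ with $\det H\neq0$. The translates of its rows are the ferromagnetic interactions. The ground states form a vector space $X$, and adding a fixed ground state is a fractal symmetry. The spin products, regarded as functions on ground states, form the module

$$\mathcal M=R^n/(\text{rows of }H),\qquad X=\mathrm{Hom}_{\mathbb F_2}(\mathcal M,\mathbb F_2).\tag{1}$$

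We write $\mathcal M_r$ for the finite subspace spanned by the spins within distance $r$ of the origin. By Cramer's rule, $\det H$ annihilates $\mathcal M$. So do its dilates by powers of two, because of the Freshman's dream,

$$\Big(\sum_u x^u\Big)^{2^j}=\sum_u x^{2^ju}.\tag{2}$$

A model is *scalar* if it has one $\mathbb F_{2^s}$-valued spin and one linear constraint $f$ per cell, so that $\mathcal M=\mathbb F_{2^s}[\mathbb Z^d]/(f)$. It is *binary* if $s=1$. This covers scalar CA of every range and order; NM has $f=1+x+y$. A *stack* is a finite direct sum of models.

We call a model *prime* if $P=\det H$ is irreducible over $\mathbb F_2$ and its Newton polytope, the convex hull of its exponents, is $d$-dimensional. Let $\mathcal O=R/(P)$, let $\mathbb K$ be the algebraic closure of $\mathbb F_2$, and let $V\subset(\mathbb K^*)^d$ be the zero set of $P$. We need two facts about prime models.

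**(F1)** *$\mathcal M$ is isomorphic to a nonzero ideal of $\mathcal O$.*

Suppose $gm=\lambda H$ with $P\nmid g$. Multiplying by the adjugate gives $m\,\mathrm{adj}H=P\mu$ for some $\mu$, so $m=\mu H$. Hence $\mathcal M$ is torsion-free over $\mathcal O$. The Smith normal form at the prime $P$ shows that its rank is one.

In particular, let $n=2$, and let $(h_1,h_2)$ be a row of $H$ that is nonzero modulo $P$. Sending the two spins to $h_2$ and $h_1$ identifies $\mathcal M$ with the ideal $(h_1,h_2)$. The same holds over $\mathbb F_4$.

**(F2)** *Only finitely many $\chi\in(\mathbb K^*)^d$ carry some component of $V$ onto a component of $V$ by multiplication.* We call this finite set $\Sigma$.

The components are defined by Galois-conjugate polynomials. These have a common support, whose convex hull is $d$-dimensional. Comparing coefficients fixes $\chi^{u-u'}$ for all $u,u'$ in that support, which leaves finitely many $\chi$.

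Finally, we define equivalence. A *deformation* is a pair of Lipschitz maps $\psi,\psi':\mathbb Z^d\to\mathbb Z^d$ whose compositions are within bounded distance of the identity. An *equivalence* is a bijection $\Phi:X\to X'$ such that, for some deformation and some fixed $r$:

- the spins of $\Phi(\sigma)$ in cell $w$ depend only on $\sigma$ within distance $r$ of $\psi(w)$;
- the same holds for $\Phi^{-1}$, with $\psi'$ in place of $\psi$.

The equivalence is *undeformed* if $\psi$ and $\psi'$ are the identity. We assume neither linearity nor any translation symmetry.

## III. Models and their modules

### A. Trillium

The four plaquettes of Ref. [4] give the relations

$$\alpha+\beta+\gamma,\qquad \alpha+\bar y\beta+z\delta,\qquad \alpha+z\gamma+xz\delta,\qquad \beta+\bar x\gamma+y\delta .$$

Eliminating $\alpha$ and $\beta$ with the first and last leaves, in the basis $(\gamma,\delta)$,

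$$H=\begin{pmatrix}1+\bar x+\bar x\bar y&1+y+z\\ 1+\bar x+z&y+xz\end{pmatrix}.\tag{3}$$

Its determinant is $zP$, where

$$P=1+x+\bar x+y+\bar y+z+\bar z.\tag{4}$$

The Newton polytope of $P$ is an octahedron. Its faces are triangles and its edges are primitive, so it has no nontrivial Minkowski decomposition into lattice polytopes. Hence $P$ is irreducible over $\mathbb K$, and the model is prime. Comparing coefficients gives $\Sigma=\{1\}$. The surface $V$ is smooth, since the gradient of $P$ vanishes only at $(1,1,1)$, where $P=1$.

By (F1), the module of trillium is the ideal

$$I=(y+xz,\;1+\bar x+z)=(1+x+y,\;1+\bar x+z).\tag{5}$$

This is the ideal of the curve $y=1+x$, $z=1+\bar x$ on $V$. Since $V$ is smooth, $I$ is invertible.

### B. HHK

Let $s_i$ be the spin on sublattice $\alpha^i$ in Table II of Ref. [4]. Eight of the twelve plaquettes are

$$\begin{gathered}s_1+s_2+s_4,\quad s_1+s_3+\bar x\bar y s_{11},\quad s_3+s_6+s_7,\quad s_4+s_6+s_9,\\ s_0+s_1+\bar xs_9,\quad ys_6+s_8+s_{11},\quad s_4+s_5+s_8,\quad xs_2+s_{10}+s_{11}.\end{gathered}$$

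They express every spin in terms of $s_1,s_4,s_6,s_{11}$. Let $\omega\in\mathbb F_4$ satisfy $\omega^2+\omega+1=0$, and let $R_4=R[\omega]$. We identify the free $R$-module on these four spins with $R_4a\oplus R_4b$ through

$$s_1=a,\qquad s_{11}=\omega xy\,a,\qquad s_4=b,\qquad s_6=\omega^2b .$$

The other spins are then

$$\begin{gathered}s_2=a+b,\quad s_3=\omega^2a,\quad s_7=\omega^2(a+b),\quad s_9=\omega b,\quad s_0=a+\omega\bar xb,\\ s_8=\omega xy\,a+\omega^2y\,b,\quad s_5=b+s_8,\quad s_{10}=x(a+b)+\omega xy\,a .\end{gathered}$$

Define

$$\begin{aligned}\rho_1&=(1+xyz)\,a+(1+\omega^2z+\omega yz)\,b,\\ \rho_2&=x(1+\omega y+\omega^2yz)\,a+(x+yz)\,b.\end{aligned}\tag{6}$$

The remaining four plaquettes become

$$\begin{aligned}s_2+s_7+zs_5&=\omega\rho_1,& xyz\,s_0+zs_8+s_{10}&=\rho_2,\\ s_7+zs_9+s_{10}&=\omega^2\rho_1+\rho_2,\quad& xyz\,s_0+xz\,s_5+xy\,s_3&=\omega x\rho_1+\omega\rho_2 .\end{aligned}$$

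Their $R$-span is $R_4\rho_1+R_4\rho_2$, so the HHK module is defined over $\mathbb F_4$. The determinant of Eq. (6) is $xyz\,Q$, where

$$Q=x+\bar x+\omega^2(y+\bar y)+\omega(z+\bar z).\tag{7}$$

The octahedron argument shows that $Q$ is irreducible over $\mathbb K$. The determinant over $\mathbb F_2$ is, up to a monomial, the product of $Q$ and its distinct conjugate. Hence HHK is prime. By (F1), its module is

$$I_{\rm HHK}=(1+xyz,\;1+\omega^2z+\omega yz)\subset R_4/(Q).\tag{8}$$

## IV. Rigidity of fractal symmetries

**Theorem 1.** *Let $H$ be prime and let $H'$ be any model. Every equivalence between them is linear, up to adding a fixed ground state. There is an invertible rational matrix $A$ such that $\psi(w)-Aw$ is bounded. For all $w$ in a finite-index sublattice, the linear part of the equivalence intertwines translation by $w$ with translation by $Aw$.*

Conversely, a module isomorphism over a finite-index sublattice is local, because the modules are finitely generated. So two such models are equivalent exactly when their modules become isomorphic after enlarging and identifying unit cells. Undeformed equivalence corresponds to $A=1$.

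We prove the theorem in three steps.

### A. Local maps are affine

Fix a sublattice of the second model, and let $f_w(\sigma)$ be the corresponding spin of $\Phi(\sigma)$ in cell $w$. Each $f_w$ depends on a bounded number of bits. So there is a least $k$ such that all $(k+1)$-fold finite differences of all the $f_w$ vanish on $X$. Suppose $k\ge2$.

The $k$-fold difference of $f_w$ is a multilinear form on $X^k$, supported near $\psi(w)$. It therefore equals $x^{\psi(w)}c_w$, where $c_w$ lies in the finite set $\mathcal M_r^{\otimes k}$. Here tensor products are over $\mathbb F_2$, and translations act on all factors at once. Some $c_w$ is nonzero.

We claim that $\mathcal M^{\otimes k}$ is torsion-free over $R$. By (F1) it consists of functions on $V^k$, on which $g\in R$ acts as multiplication by $g(\xi_1\cdots\xi_k)$. If a nonzero $g$ kills a nonzero element, then $g$ vanishes on $V_1V_2\cdots V_k$ for some components $V_i$ of $V$. For each of the infinitely many $\xi\in V_2\cdots V_k$, the set $\xi V_1$ is then a component of $\{g=0\}$. There are only finitely many such components, so this contradicts (F2).

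The submodule generated by $\mathcal M_r^{\otimes k}$ is finitely generated and torsion-free, so it embeds in a free $R$-module. There, all the $c_w$ have support in one fixed ball. Applying Eq. (2) to $\det H'=\sum_ux^u$ gives $\sum_uf_{w+2^ju}=0$, and hence

$$\sum_u x^{\psi(w+2^ju)}\,c_{w+2^ju}=0 .\tag{9}$$

For large $j$ the terms have disjoint supports, so each vanishes. Since $w$ is arbitrary, every $c_w$ is zero, a contradiction. Thus $\Phi$ is affine.

Subtracting $\Phi(0)$ makes $\Phi$ linear. It is then dual to an $\mathbb F_2$-linear bijection $\phi:\mathcal M'\to\mathcal M$.

### B. Maps of bounded range are periodic

**Lemma.** *Let two prime models have the same determinant $P$, up to a monomial. Every linear map $\theta:\mathcal M'\to\mathcal M$ of bounded range commutes with the translations in $N\mathbb Z^d$, for some $N\ge1$. If $\Sigma=\{1\}$, then $N$ can be taken to be a power of two.*

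Let $e_i$ be the spins in the home cell of the primed model. Bounded range means that $\theta(x^ve_i)=x^vc_i(v)$ with $c_i(v)\in\mathcal M_r$. We regard $c$ as a configuration of bits on $\mathbb Z^d$.

The condition that $\theta$ be well defined is a finite, translation-invariant set of linear constraints on these bits. So the maps of range $r$ are themselves the ground states of a linear system. As in Eq. (1), this system has a finitely generated module $\mathcal E$.

Let $\chi$ be a common zero of the annihilator of $\mathcal E$. By Nakayama's lemma, the constraints have a nonzero plane-wave solution $c_i(v)=\chi^vc_i$ with coefficients in $\mathbb K$. For this solution they read

$$\sum_i H'_{ji}(\chi x)\,c_i=0 .\tag{10}$$

Multiplying by the adjugate gives $P(\chi x)c_i=0$. By (F1), $P(\chi x)$ then vanishes on a component of $V$, so $\chi\in\Sigma$.

The finite set $\Sigma$ consists of points of finite order. Let $N_0$ be a common order. By the Nullstellensatz, a power of each $x_l^{N_0}-1$ annihilates $\mathcal E$. By Eq. (2), so does $x_l^{2^jN_0}-1$ for large $j$. Hence $c$ has period $N=2^jN_0$, which proves the lemma.

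### C. The deformation is linear

Let $e$ be a basis vector of $\mathbb Z^d$, and transport translation by $e$ to the first model:

$$\theta=\phi\,x^e\phi^{-1}:\mathcal M\to\mathcal M .$$

This map moves an observable near $v$ to one near $\psi(\psi'(v)+e)$, so it has bounded range. By the lemma it commutes with $N\mathbb Z^d$ for some $N$.

Choose generators $m_1,\dots,m_s$ of $\mathcal M$ over $\mathbb F_2[N\mathbb Z^d]$. The element $\theta^jm_i=\phi(x^{je}\phi^{-1}m_i)$ is supported within a $j$-independent distance of $\psi(je)$. Round $\psi(je)$ to a point $b_j\in N\mathbb Z^d$. The tuples $(x^{-b_j}\theta^jm_i)_i$ then lie in a finite set, so they coincide for some $j<j'$. Consequently

$$\theta^{\,j'-j}=x^{\,b_{j'}-b_j}\tag{11}$$

on all of $\mathcal M$.

Repeating this for each basis vector gives a rational matrix $A$ with $\phi x^w=x^{Aw}\phi$ on a finite-index sublattice. For $w$ in that sublattice and a fixed nonzero $m'\in\mathcal M'$, the element $x^{Aw-\psi(w)}\phi(m')$ stays in a finite set. Distinct translates of $\phi(m')$ are distinct, by (F1) and because $P$ divides no binomial. Hence $Aw-\psi(w)$ is bounded, and $A$ is invertible because $\psi$ is a deformation. This proves Theorem 1.

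## V. Scalar and matrix fractals

### A. Trillium

Invertible ideals of $\mathcal O$, modulo principal ones, form the Picard group $\mathrm{Pic}\,\mathcal O$. Appendix A shows that

$$[I]\ \text{has infinite order in }\mathrm{Pic}\,\mathcal O .\tag{12}$$

Every power $I^n$, $n\in\mathbb Z$, is the module of a $2\times2$ matrix CA. Indeed, $\mathcal O$ is free of rank two over $\mathbb F_2[x^{\pm1},y^{\pm1}]$, so $I^n$ is projective of rank two over that ring. Finitely generated projective modules over a Laurent polynomial ring over a field are free [13]. Multiplication by $z$ is therefore a $2\times2$ transition matrix, with characteristic polynomial $zP$. The case $n=1$ is trillium, and $n=0$ is the scalar CA with constraint $P$.

**Theorem 2.**

*(a) Trillium is not equivalent to any stack of scalar models.*

*(b) The models $I^n$ have the same number of ground states on every torus. Yet $I^m$ and $I^n$ are equivalent only if $|m|=|n|$, and equivalent without deformation only if $m=n$.*

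*(c) The image of trillium under inversion has module $I^{-1}$. Trillium stacked with this enantiomer is equivalent to two copies of the scalar model $P$.*

**An invariant of coarse-graining.** Let $L$ and $L'$ be invertible ideals that are isomorphic as modules over some finite-index sublattice. We show that $[L]-[L']$ has finite order. Both are modules of prime models, by the construction just given.

The isomorphism $\theta$ has bounded range. Since $\Sigma=\{1\}$, the lemma shows that it commutes with $q\mathbb Z^3$ for some $q=2^j$. By Eq. (2), it is therefore linear over the $q$th powers in $\mathcal O$.

Let $K$ be the fraction field of $\mathcal O$. It has degree $q^2$ over its subfield of $q$th powers, and $\theta$ extends to an automorphism of $K$ linear over that subfield. Multiplication by $g\in K$ has determinant $g^{q^2}$, because the extension is purely inseparable.

Localize $\mathcal O$ at a prime of height one, and let $g$ and $g'$ generate $L$ and $L'$ there. Then $g'^{-1}\theta g$ is an automorphism of the local ring, which is a free module over its $q$th powers. Its determinant $(\det\theta)(g/g')^{q^2}$ is therefore a unit. This holds at every prime of height one, so

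$$L'^{\,q^2}=(\det\theta)\,L^{q^2}.\tag{13}$$

Thus $q^2([L]-[L'])=0$, as claimed.

**Proof of (a).** Let $\mathcal M^\vee=\mathrm{Ext}^1_R(\mathcal M,R)$, which is the module of the transposed matrix $H^T$. Physically, transposition exchanges sites with plaquettes and then inverts space.

This duality commutes with enlarging the unit cell to a sublattice $\Lambda$. To see this, pair two polynomials by taking the part of their product supported on $\Lambda$, followed by the trace to $\mathbb F_2$ if the coefficients lie in $\mathbb F_{2^s}$. This pairing is perfect, and multiplication by any polynomial is self-adjoint for it. It follows that every stack of scalar models is self-dual over every sublattice, since a $1\times1$ matrix is its own transpose.

For trillium, the exact sequence $0\to R\xrightarrow{P}R\to\mathcal O\to0$ gives

$$I^\vee\cong\mathrm{Hom}_{\mathcal O}(I,\mathcal O)=I^{-1}.\tag{14}$$

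If trillium were equivalent to a scalar stack, Theorem 1 would make $I$ and $I^{-1}$ isomorphic over a sublattice. By Eq. (13), $2[I]$ would have finite order, contradicting Eq. (12).

**Proof of (b).** The number of $\Lambda$-periodic ground states is the size of $I^n/\mathfrak aI^n$, where $\mathfrak a$ is generated by the $x^v-1$ with $v\in\Lambda$. This quotient is an invertible module over the finite ring $\mathcal O/\mathfrak a$. It is therefore free of rank one, and its size does not depend on $n$.

An undeformed equivalence forces $m=n$, by Theorem 1 and Eqs. (12) and (13).

For a general equivalence, let $A$ identify the sublattices $\Lambda'$ and $\Lambda=A\Lambda'$. The determinant of a square presentation matrix depends only on the module, up to a monomial. Over $\Lambda$ this determinant is the norm of $P$, a product of $[\mathbb Z^3:\Lambda]$ polynomials of the form $P(\chi x)$. Comparing Newton polytopes, the octahedron $\Pi$ must satisfy

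$$A\Pi=|\det A|\,\Pi .$$

Taking volumes gives $|\det A|=1$, so $A$ is a signed permutation. It preserves $P$ and acts with finite order on $\mathrm{Pic}\,\mathcal O\otimes\mathbb Q$. By Eq. (13) this action takes $m[I]$ to $n[I]$, so $|m|=|n|$.

**Proof of (c).** Inversion sends $I$ to $\bar I=(y+xz,\;1+x+\bar z)$. On the surface $y=xz$ we have

$$P=(1+\bar x+z)(1+x+\bar z).$$

Hence $I\bar I=(y+xz)$, and $\bar I\cong I^{-1}$.

The invertible ideal $I$ has two generators, so the surjection $\mathcal O\oplus\mathcal O\to I$ splits. Taking determinants identifies its kernel with $I^{-1}$. Therefore

$$I\oplus I^{-1}\cong\mathcal O\oplus\mathcal O,\tag{15}$$

which completes the proof.

### B. HHK

**Theorem 3.** *HHK is equivalent, without deformation, to the scalar model over $\mathbb F_4$ with constraint $Q$. This is the second-order CA*

$$\varphi_{k+1}=\varphi_{k-1}+\big[\omega^2(x+\bar x)+\omega(y+\bar y)\big]\varphi_k .\tag{16}$$

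*HHK is not equivalent to any stack of binary scalar models.*

We construct the equivalence here and prove the last statement in Appendix B.

**A quadric cone.** The monomials $p_x=yz$, $p_y=zx$ and $p_z=xy$ generate the face-centred cubic (fcc) sublattice. In terms of $q_i=1+p_i$,

$$xyz\,Q=q_yq_z+\omega^2q_zq_x+\omega q_xq_y .\tag{17}$$

This is a quadric cone, parametrized by

$$q_x=\omega^2u(u+v),\qquad q_y=\omega v(u+v),\qquad q_z=uv .\tag{18}$$

Let $S=\mathbb F_4[u,v,(p_xp_yp_z)^{-1}]$, and let $S_0$ and $S_1$ be its even and odd parts under total degree. The $q_i$ span the quadratic forms in $u,v$, and Eq. (17) generates the relations among them. So the fcc part of $R_4/(Q)$ is $S_0$. With $t=xyz$,

$$R_4/(Q)=S_0\oplus(1+t)S_0 .\tag{19}$$

**The HHK ideal.** Modulo $1+t$ we may replace $z$ by $zt=p_xp_y$ in Eq. (8). This gives $I_{\rm HHK}=(1+t,\,g)$, with $g=1+\omega^2p_xp_y+\omega p_x\in S_0$. By Eq. (19),

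$$I_{\rm HHK}=\big[(1+t)^2S_0+gS_0\big]\oplus(1+t)S_0 .$$

Put $\lambda=u+\omega v$ and $\kappa=uv(u+v)$. Substituting Eq. (18) gives

$$\begin{aligned}(1+t)^2&=1+p_xp_yp_z=(\lambda+\kappa)(\omega^2\lambda+\kappa),\\ g&=\omega^2(\lambda+\kappa)(u+v).\end{aligned}\tag{20}$$

Since $\kappa\in(u+v)S_0$, the elements $\omega^2\lambda+\kappa$ and $u+v$ generate $uS_0+vS_0=S_1$. Hence

$$I_{\rm HHK}=(\lambda+\kappa)S_1\oplus(1+t)S_0\;\cong\;S_1\oplus S_0 .\tag{21}$$

**Doubling the cell.** It remains to compare $S_1$ with $S_0$. Both are free over

$$B=\mathbb F_4[u^2,v^2,(p_xp_yp_z)^{-2}],$$

with bases $\{u,v\}$ and $\{1,uv\}$ respectively. By the Freshman's dream, $B$ contains every $p_i^{\pm2}$. The $B$-linear map

$$u\mapsto1,\qquad v\mapsto uv\tag{22}$$

is therefore an isomorphism $S_1\to S_0$ that commutes with the doubled fcc lattice. Together with Eqs. (19) and (21), it identifies $I_{\rm HHK}$ with $R_4/(Q)$ over that lattice. This is the required equivalence.

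Enlarging the cell is necessary. HHK has 16 ground states with the periodicity of the original lattice [4], whereas Eq. (16) has four.

## VI. Quantum circuits and gapped phases

Quantum operations give no further equivalences. Regard each model as a Hamiltonian of $\sigma^z$ operators on the infinite lattice. Since $\det H\ne0$, any finite nonempty set of spin flips violates some interaction. Off-diagonal Pauli operators therefore vanish in every defect-free state. These states are thus mixtures of the product states $|\sigma\rangle$ with $\sigma\in X$.

Suppose that a finite-depth circuit, or a finite-time local evolution, carries the defect-free states of one model onto those of another. Ancillas are allowed, as pinned spins with $H=1$. The evolution preserves extreme points, so it defines a bijection $\Phi:X\to X'$.

Each spin of $\Phi(\sigma)$ is the expectation value $\pm1$ of an evolved operator $\sigma^z_w$ in the state $|\sigma\rangle$. By the Lieb–Robinson bound [14], this operator is within norm distance $1/2$ of one supported in a ball of fixed radius around $w$. Two ground states that agree on that ball give values differing by at most $1$, and hence equal values. The same applies to the inverse evolution, so $\Phi$ is an undeformed equivalence.

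Conversely, a linear undeformed equivalence is implemented by two rounds of bounded-range CNOT gates,

$$(\sigma,0)\mapsto(\sigma,\Phi\sigma)\mapsto(0,\Phi\sigma).$$

Theorem 1 therefore classifies prime models up to local unitary evolution. In this sense the two enantiomers of trillium are distinct gapped phases, while HHK is in the same phase as Eq. (16).

## VII. Concluding remarks

The two models of Ref. [4] fall on opposite sides of the line between scalar and matrix CA. For HHK, the Freshman's dream is recovered by grouping spins into $\mathbb F_4$ variables and enlarging the cell. For trillium no local transformation recovers it, because every scalar model is self-dual under transposition and trillium is not. The invariant responsible cannot be seen in the characteristic polynomial or in the ground-state count on any torus.

Our equivalences act on ground states and their symmetries. They need not preserve the energies of excited states, so they do not identify the barriers or relaxation times of equivalent models. Rigidity also needs its hypothesis: in an infinite pile of decoupled NM layers, neighbouring layers can be exchanged in an aperiodic pattern.

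Two questions remain open. We do not know in general whether an ideal class of order a power of two guarantees a scalar description. It would also be interesting to learn whether the chirality of trillium affects its transition in a transverse field.

## Appendix A: The trillium class has infinite order

Suppose $I^n=(h)$ with $n\ge1$. Treat $x$ as a parameter and set $k=1+x+\bar x$. Then $P=0$ defines a curve over $\mathbb F_2(x)$,

$$E:\quad z(y^2+1)+y(z^2+1)=kyz,\tag{A1}$$

of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$.

This curve is smooth whenever $k\ne0$. At a singular point the two derivatives give $y^2+1=ky$ and $z^2+1=kz$. These force $yz\neq0$, while Eq. (A1) then gives $kyz=0$. The other charts follow from $y\to\bar y$ and $z\to\bar z$. So $E$ is an elliptic curve, and we take $(0,0)$ as its origin. Its only points outside the torus are the four corners, where $y,z\in\{0,\infty\}$.

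By Eq. (5), the divisor of $h$ on $E$ is $np$ plus a combination of corners, where $p=(1+x,\,1+\bar x)$. The substitution $x\to\bar x$ fixes $E$ and the corners, and sends $p$ to $p'=(1+\bar x,\,1+x)$. Subtracting the two divisors gives

$$n(p-p')=0,\qquad p\ne p' .\tag{A2}$$

Now reduce at $x=1$. There $k=1$, so the reduction is smooth. Both $p$ and $p'$ reduce to the origin, so $p-p'$ lies in the kernel of reduction.

On the reduced curve, the function $yz$ has divisor $2(0,0)-2(\infty,\infty)$. That curve thus has a point of order two. In characteristic two, this means that the Weierstrass coefficient $a_1$ is a unit at $x=1$.

Over the completed field, the kernel of reduction is the formal group of $E$ evaluated on the maximal ideal (Ref. [15], Proposition VII.2.2). In characteristic two its multiplication maps are

$$[2](T)=a_1T^2+O(T^3),\qquad [m](T)=T+O(T^2)\quad(m\text{ odd}).$$

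The first doubles the valuation of a nonzero $T$, and the second preserves it. The kernel therefore has no nonzero torsion. This contradicts Eq. (A2) and proves Eq. (12).

## Appendix B: HHK has no binary scalar description

We work over $\mathbb K$. Let $Q_+=Q$, let $Q_-$ be its conjugate, and let $V_\pm$ be their zero sets. A translate of a surface means its image under multiplication by some $\chi\in(\mathbb K^*)^3$.

### 1. Every translate of $V_-$ meets $V_+$, and none equals it

Consider the three products of coefficients at opposite vertices of the octahedron. They are $(1,\omega^2,\omega)$ for $Q_-(\chi x)$, and $\mu^2(1,\omega,\omega^2)$ for $\mu Q_+$. At most one of the three can agree. Hence $Q_-(\chi x)$ differs from every multiple $\mu Q_+$ in at least two coefficients. In particular, no translate of $V_-$ equals $V_+$.

Suppose that $Q_-(\chi x)$ has no zero on $V_+$. Then $h=xyz\,Q_-(\chi x)$ is a unit of $S\otimes\mathbb K$. It has degree at most two in the $p_i$, and so degree at most four in $u,v$.

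The $p_i$ are distinct irreducible quadratics in $u,v$. So $h$ equals, in $S\otimes\mathbb K$, a constant times a product of at most two of them. The difference is a polynomial of degree at most two in the $p_i$ that vanishes on the cone. It is therefore a constant multiple of Eq. (17). Then $Q_-(\chi x)$ and some $\mu Q_+$ differ in at most one coefficient, a contradiction.

### 2. The sets $\{Q_\pm(\chi x^m)=0\}$ are irreducible

Here $x^m$ means $(x^m,y^m,z^m)$. Squaring the coordinates is a homeomorphism in the Zariski topology, so we may take $m$ odd.

Every Minkowski summand of the octahedron is homothetic to it. A nontrivial factorization would therefore induce one of the face polynomial $c_1x^m+c_2y^m+c_3z^m$. That polynomial defines a smooth projective plane curve, and so is irreducible.

### 3. The obstruction

Suppose that HHK is equivalent to a binary scalar stack. By Theorem 1 we may regard the stack as living on a lattice $\Gamma\subset\frac1m\mathbb Z^3$, with the two modules isomorphic over a common sublattice $\Lambda$.

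The images of $V_\pm$ in the torus of $\Lambda$ are distinct irreducible surfaces, by step 1. Let $w_\pm\in\mathbb K[\Lambda]$ be their equations. Over $\mathbb K$, the HHK module is the direct sum of the kernels of $w_+$ and $w_-$. Hence so is each nonzero summand $\mathbb K[\Gamma]/(f)$ of the stack.

Since $f$ is binary, Galois conjugation exchanges these two kernels, and both are nonzero. They are complementary ideals. So $\{f=0\}$ is the disjoint union of two nonempty surfaces, lying over $\{w_+=0\}$ and $\{w_-=0\}$.

Pull both surfaces back to the torus of $\frac1m\mathbb Z^3$. By step 2, they contain sets of the form $\{Q_+(\chi x^m)=0\}$ and $\{Q_-(\chi'x^m)=0\}$ respectively. By step 1 these sets intersect. This contradiction completes the proof of Theorem 3.
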